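\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand\A{\mathcal A}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\az{\A^\Z}
\renewcommand\P{\mathcal P}
\newcommand\Part{\mathrm{Part}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Self-organisation of coalescent particles: a proof by weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cellular automata, particles, limit measures, entry times}

\begin{document}

\begin{abstract}
This article gives a short proof of the theorem of Hellouin de Menibus and Sablik that, in a cellular automaton with coalescent particles and a shift-ergodic initial measure, at most one of several clashing classes of particles survives.

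The proof consists of one inequality, obtained by weighting each particle according to the time left before its next collision. The clashing hypothesis has to be required along the orbit of the initial measure, as it implicitly is in the original proof. Required at time $0$ only, it is not sufficient; required along the orbit, it is also necessary.

We then give a short derivation of the limit law of entry times in gliders automata. It confirms the published formula when one kind of particle is at rest, and corrects it when both kinds move.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a finite alphabet and $\sigma$ the \emph{shift} on $\az$, given by $\sigma(x)_k=x_{k+1}$. A \emph{cellular automaton} is a continuous map $F:\az\to\az$ commuting with $\sigma$. Started from a random configuration, many such maps form large regular regions whose boundaries move and collide like particles. One would like to know which particles can still be seen after a long time.

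The question was first answered for particular rules, for instance by Fisch \cite{Fis} for the $3$-state cyclic automaton and by Belitsky and Ferrari \cite{BF} for ballistic annihilation. K\r{u}rka and Maass \cite{KM} introduced the $\mu$-limit set, in terms of which it can be asked in general. Hellouin de Menibus and Sablik treated particles of constant speed in \cite{HS11}, and then general coalescent systems in \cite{HS}. The main theorem of the latter article, \cite[Theorem 1]{HS}, is our subject. Its Theorem 4, on entry times, is called the main theorem within its own section, so we treat it as well. No result of \cite{HS} is used.

\medskip\noindent\textbf{Qualitative approach.}
The proof in \cite{HS} bounds the ratio of outgoing to incoming particles in a collision and derives two almost sure inequalities between frequencies. From these it shows that the densities of collisions are summable and that the density of each class is a Cauchy sequence. It concludes by comparing the frequency of clashing pairs with that of future collisions, using Birkhoff's theorem at several points.

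In Section~\ref{sec:qual} these steps are replaced by one observation. Give every particle a large weight $R$, and add $1$ if it belongs to a given class and will not collide before a given deadline. The mean weight cannot increase, because a collision loses a particle and this pays for all the bonuses it creates. Sending the deadline to infinity shows that a surviving class contains particles that never collide. By ergodicity, two such classes cannot clash. We never count collisions or pairs, and we need neither the ergodic theorem nor the convergence of the density of a class.

The statement needs one correction. The printed hypothesis is that the classes clash $\mu$-almost surely, whereas the original proof applies it to the configuration at a large time. Read literally, the theorem is false (Example~\ref{ex}). We assume clashing along the orbit of $\mu$. This loses nothing: whenever the conclusion is true, this hypothesis holds (Proposition~\ref{prop:converse}).

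Several ingredients have precedents. That the decrease of the total density limits the effect of collisions is the idea of \cite{HS11,HS}. Weights as Lyapunov functions on measures were used by K\r{u}rka \cite{Kur}; his weights are attached to words, while ours depend on the future of a particle. Ruling out the coexistence of never-colliding particles by ergodicity is a standard argument in ballistic annihilation, see for example \cite{DKJ}. Our counting in a window is a form of the mass transport principle, which Foxall and Lyu \cite{FL} applied to the cyclic particle systems.

\medskip\noindent\textbf{Quantitative approach.}
Section~\ref{sec:quant}, which is independent of Section~\ref{sec:qual}, concerns the time one waits for a particle to cross the origin in a gliders automaton with speeds $v_-<0\le v_+$. A first limit law was found in \cite{KFD}, and a general arctangent formula is stated in \cite{HS12} and \cite[Theorem 4]{HS}. We identify the limit for all speeds. It equals that formula when $v_+=0$ and is strictly larger when $v_+>0$. As in those works we pass through a random walk, and as in \cite{HS12,HS} through Brownian motion; ordinary weak convergence is enough.

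\section{Surviving particles: qualitative results}\label{sec:qual}

\subsection{Particles}

We recall the setting of \cite{HS}. Fix a cellular automaton $F$.

\begin{definition}[Particle system]
A \emph{particle system} $(\P,\pi,\phi)$ consists of a finite set $\P$ of types, a continuous shift-commuting map $\pi:\az\to(\P\cup\{0\})^\Z$, and an update function $\phi$. The \emph{particles} of $x$ are the sites in $\Part(x)=\{k:\pi(x)_k\in\P\}$, and $\pi(x)_k$ is the \emph{type} of $k$. The set $\phi(x,k)\subset\Z$ lists the \emph{children} of $k$, and is empty if $k\notin\Part(x)$. We require, for some integer $r>0$ and all $x$:
\begin{description}
\item[Locality] $\phi(x,k)\subset[k-r,k+r]$ for all $k$;
\item[Redistribution] $\bigcup_k\phi(x,k)=\Part(Fx)$;
\item[Disjunction] if $k<k'$ both have children, then $\phi(x,k)=\phi(x,k')$ or $\max\phi(x,k)<\min\phi(x,k')$.
\end{description}
\end{definition}

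As in \cite{HS}, $\phi$ is understood to be given by a local rule. We use only that it is Borel and that $\phi(\sigma x,k)=\phi(x,k+1)-1$.

A \emph{family} is a pair $(I,O)$, where $O$ is a nonempty set of the form $\phi(x,k)$ and $I=\{k':\phi(x,k')=O\}$ is its set of parents. By redistribution and disjunction, the sets $O$ partition $\Part(Fx)$. The sets $I$ are disjoint subsets of $\Part(x)$.

\begin{definition}[Coalescence]
The system is \emph{coalescent} if every family is of one of two kinds:
\begin{description}
\item[Progression] $|O|=|I|=1$, and the child has the type of its parent;
\item[Destructive interaction] $|O|<|I|$.
\end{description}
A particle \emph{progresses} if it is the parent in a family of the first kind. All other particles, including those without children, \emph{interact}.
\end{definition}

From now on the system is coalescent. The \emph{lifetime} $\tau(x,k)\in\N\cup\{\infty\}$ of a particle is the number of steps for which it progresses before it first interacts. Thus $\tau(x,k)=0$ if $k$ interacts, and $\tau(x,k)=1+\tau(Fx,k')$ if $k$ progresses to $k'$. A particle of infinite lifetime is \emph{eternal}.

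\subsection{Measures and $\mu$-limit sets}

Let $\mu$ be a $\sigma$-invariant probability measure and $\mu_t=F^t_*\mu$. Each $\mu_t$ is $\sigma$-invariant, and is ergodic if $\mu$ is. The \emph{$\mu$-limit set} $\Lambda_\mu(F)$ is the closure of the union of the supports of the weak cluster points of $(\mu_t)$.

For $Q\subset\P$ and $n\in\N\cup\{\infty\}$, put
\[
d_t(Q,n)=\mu_t\{x:\pi(x)_0\in Q,\ \tau(x,0)\ge n\},\qquad \rho_t=d_t(\P,0).
\]
So $\rho_t$ is the density of all particles at time $t$, and $d_t(Q,n)$ decreases to $d_t(Q,\infty)$ as $n\to\infty$.

We say that $Q$ \emph{persists} if one of its types occurs in $\pi(\Lambda_\mu(F))$. The set $\{x:\pi(x)_0\in Q\}$ is clopen, so it meets $\Lambda_\mu(F)$ exactly when some cluster point gives it positive mass. Hence
\begin{equation}\label{eq:persist}
Q\text{ persists}\iff\limsup_{t\to\infty}d_t(Q,0)>0.
\end{equation}

\subsection{Evolution of weighted densities}

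\begin{proposition}[Weights do not increase]\label{prop:weight}
Let $R=2r+1$. For all $Q\subset\P$ and $t,n\in\N$,
\[
R\rho_{t+1}+d_{t+1}(Q,n)\ \le\ R\rho_t+d_t(Q,n+1).
\]
\end{proposition}

\begin{proof}
Let $w_n(x,k)$ be $R+1$ if $k$ is a particle with type in $Q$ and lifetime at least $n$, let it be $R$ for any other particle, and $0$ at an empty site. Weigh the sites of $x$ with $w_{n+1}$ and those of $Fx$ with $w_n$.

In each family $(I,O)$, the children weigh no more than the parents. In a progression the two weights are equal. In an interaction, locality gives $|O|\le R$, and so
\[
(R+1)|O|\ \le\ R(|O|+1)\ \le\ R|I|.
\]
Sum over the families with a child in $[1,L]$. Their parents lie in $[1-r,L+r]$, so
\[
\sum_{k=1}^{L}w_n(Fx,k)\ \le\sum_{k=1-r}^{L+r}w_{n+1}(x,k).
\]
Integrate against the $\sigma$-invariant measure $\mu_t$, divide by $L$ and let $L\to\infty$.
\end{proof}

\subsection{The self-organisation theorem}

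\begin{definition}[Clashing]
Let $Q,Q'\subset\P$. We say that $Q$ \emph{clashes with $Q'$ at time $t$} if, for every $k\ge1$ and $\mu_t$-almost every $x$ with $\pi(x)_0\in Q$ and $\pi(x)_k\in Q'$, the particles $0$ and $k$ are not both eternal. If this holds for infinitely many $t$, we say that $Q$ \emph{clashes with $Q'$ along the orbit of $\mu$}.
\end{definition}

Clashing at time $t$ is what \cite[Definition 3]{HS} calls clashing $\mu_t$-almost surely.

\begin{theorem}[Main qualitative result]\label{thm:main}
Let $\mu$ be $\sigma$-ergodic and $(\P,\pi,\phi)$ a coalescent particle system for $F$. Suppose that $\P=\P_1\sqcup\dots\sqcup\P_m$, where $\P_i$ clashes with $\P_j$ along the orbit of $\mu$ whenever $i<j$. Then:
\begin{enumerate}
\item the types occurring in $\pi(\Lambda_\mu(F))$ all lie in a single class $\P_i$;
\item if $\P_j$ clashes with itself along the orbit of $\mu$, no type of $\P_j$ occurs in $\pi(\Lambda_\mu(F))$.
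\end{enumerate}
\end{theorem}

A type $p$ has \emph{speed} $v$ if, in every configuration, the successive positions $k_t$ of any eternal particle of type $p$ satisfy $k_t/t\to v$.

\begin{corollary}[Particles with speeds]\label{cor}
If $\mu$ is $\sigma$-ergodic and each type of a coalescent system has a speed, then all types occurring in $\pi(\Lambda_\mu(F))$ have the same speed.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:weight} with $Q=\emptyset$ shows that $\rho_t$ decreases to a limit $\rho_\infty$. For any $Q$, applying the proposition $n$ times gives
\[
R\rho_{t+n}+d_{t+n}(Q,0)\ \le\ R\rho_t+d_t(Q,n).
\]
Letting $n\to\infty$, we get
\[
\limsup_{s\to\infty}d_s(Q,0)\ \le\ d_t(Q,\infty)+R(\rho_t-\rho_\infty).
\]
The last term tends to $0$ as $t\to\infty$. By \eqref{eq:persist}, if $Q$ persists then $d_t(Q,\infty)>0$ for all large $t$.

Suppose that $Q$ and $Q'$, possibly equal, both persist. Let $E$, resp.\ $E'$, be the event that site $0$ holds an eternal particle with type in $Q$, resp.\ $Q'$. For all large $t$, both events have positive $\mu_t$-measure. Since $\mu_t$ is ergodic, $\bigcup_{k\ge1}\sigma^{-k}E'$ has full measure \cite[Theorem 1.5]{Wal}, so $\mu_t(E\cap\sigma^{-k}E')>0$ for some $k\ge1$. Thus $Q$ does not clash with $Q'$ at any large time. Taking $(Q,Q')=(\P_i,\P_j)$ with $i<j$ proves (1), and taking $Q=Q'=\P_j$ proves (2).
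\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Group the types by speed, fastest first. Two eternal particles never share a child, so by disjunction they keep their order, and the left one is not the faster. Each class therefore clashes with every later class at all times, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{The clashing hypothesis}

We first check that clashing at time $0$ does not suffice.

\begin{example}\label{ex}
Let $\A=\{0,1,2\}$, $\P=\{1,2\}$ and $\pi=\mathrm{id}$. Let $F$ turn every occurrence of $0110$ into $0010$ and every occurrence of $0220$ into $0020$, changing nothing else. Put $\phi(x,k)=\{k+1\}$ for an erased particle and $\phi(x,k)=\{k\}$ for any other. This system is coalescent.

Let $\mu$ be the ergodic measure on the shifts of ${}^\infty(110220)^\infty$. Every particle interacts at once, so any two sets of types clash at time $0$. But the image ${}^\infty(010020)^\infty$ is fixed by $F$, so both types persist. Both conclusions of Theorem~\ref{thm:main} fail for $\P_1=\{1\}$, $\P_2=\{2\}$.
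\end{example}

On the other hand, the hypotheses of Theorem~\ref{thm:main} follow from the corresponding conclusions. The theorem therefore covers every case in which the conclusion of \cite[Theorem 1]{HS} is true.

\begin{proposition}[Necessity]\label{prop:converse}
If $Q$ or $Q'$ does not persist, then $Q$ clashes with $Q'$ at all times.
\end{proposition}

\begin{proof}
Say $Q$ does not persist; the other case is identical. After $n$ steps, the eternal particles of $[1,L]$ occupy distinct sites of $[1-rn,L+rn]$ and have kept their types. Integrating and letting $L\to\infty$ gives $d_t(Q,\infty)\le d_{t+n}(Q,0)$, which tends to $0$ as $n\to\infty$ by \eqref{eq:persist}. So at each time there is almost surely no eternal particle with type in $Q$.
\end{proof}

\subsection{Probabilistic cellular automata}

Suppose that at each time $t$ a sequence $f^t$ of local rules, one per site, is drawn independently with a shift-invariant law $\nu$. Apply the proofs above to the map
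\[
(x,f^0,f^1,\dots)\longmapsto(f^0(x),f^1,f^2,\dots)
\]
and the measure $\mu\otimes\nu^\N$. The map is measurable and commutes with the shift, which is all that they use, and \eqref{eq:persist} concerns only the law of the first coordinate. Theorem~\ref{thm:main} and Corollary~\ref{cor} thus hold, with almost sure hypotheses, whenever $\mu\otimes\nu^\N$ is shift-ergodic. This includes the usual case of ergodic $\mu$ and Bernoulli $\nu$.

\section{Entry times: quantitative results}\label{sec:quant}

\subsection{Gliders automata and sliding minima}

Let $\A=\{-1,0,+1\}$, and fix integers $a=-v_-\ge1$ and $b=v_+\ge0$. The \emph{gliders automaton} $G$ is defined by
\[
G(x)_j=\begin{cases}
+1&\text{if $x_{j-b}=+1$ and $x_{j-b+1}+\dots+x_N\ge0$ for all $j-b<N\le j+a$,}\\
-1&\text{if $x_{j+a}=-1$ and $x_N+\dots+x_{j+a-1}\le0$ for all $j-b\le N<j+a$,}\\
0&\text{otherwise.}
\end{cases}
\]
Define the walk $S$ of $x$ by $S(0)=0$ and $S(k+1)-S(k)=x_k$. Interpolated linearly, it is $1$-Lipschitz. The proof below uses the description of ballistic annihilation by a moving minimum, as in \cite{BF}.

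\begin{lemma}\label{lem:min}
$G^t(x)_j=-1$ if and only if $S(j+at+1)<\min_{[j-bt,\,j+at]}S$.
\end{lemma}

\begin{proof}
Put $M_t(j)=\min_{[j-bt,\,j+at]}S$. The increment $M_t(j+1)-M_t(j)$ lies in $\{-1,0,+1\}$. It is $+1$, resp.\ $-1$, exactly when $S$ has a strict minimum on $[j-bt,j+at+1]$ at the left, resp.\ right, endpoint. For $t=1$ these are the conditions defining $G$, so $M_1$ is the walk of $G(x)$ up to a constant. As $M_{t+1}(j)=\min_{j-b\le i\le j+a}M_t(i)$, induction shows that $M_t$ is the walk of $G^t(x)$ up to a constant.
\end{proof}

\subsection{The limit law}

The \emph{entry time} after time $n$ is
\[
T_n(x)=\min\{k\in\N:\ G^{n+k}(x)_j=-1\text{ for some }0\le j<a\},\qquad\min\emptyset=\infty.
\]
For a $\sigma$-invariant $\mu$, let $\alpha_\mu(n)$ be the supremum of $|\mu(U\cap V)-\mu(U)\mu(V)|$ over events $U$ depending on $(x_k)_{k\le0}$ and $V$ depending on $(x_k)_{k\ge n}$. We assume
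\begin{equation}\label{eq:mix}
\int x_0\,d\mu=0,\qquad\sum_n\alpha_\mu(n)<\infty,\qquad\varsigma^2:=\sum_{k\in\Z}\int x_0x_k\,d\mu>0.
\end{equation}
The mixing condition is weaker than that of \cite{HS}. The asymptotic variance is printed there as a sum over $k\ge0$; the usual sum over $\Z$ is the one required by the counterexample in \cite[Section 3.6]{HS}.

Fix $\theta>0$ and an integer $c\ge(a+b)(1+\theta)$. For continuous $f$ on $[-c,c]$, set
\[
\Phi(f)=\max_{1\le t\le1+\theta}\Big(\min_{[-bt,\,a]}f-f(at)\Big).
\]
Let $B$ be a standard two-sided Brownian motion.

\begin{theorem}[Law of the entry time]\label{thm:entry}
Under \eqref{eq:mix}, $\mu(T_n\le\theta n)\to\mathbb P(\Phi(B)>0)$ as $n\to\infty$. Moreover,
\[
\mathbb P(\Phi(B)>0)\ \ge\ \frac2\pi\arctan\sqrt{\frac{a\theta}{a+b+b\theta}},
\]
with equality if and only if $b=0$.
\end{theorem}

The right-hand side is the limit announced in \cite[Theorem 4]{HS}. The discrepancy for $b>0$ comes from inequality (1b) there, in which the moving endpoint $-bt$ is replaced by its final value. The limit is still independent of $\mu$.

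\subsection{Brownian motion and proof of Theorem~\ref{thm:entry}}

We use the functional central limit theorem of \cite{DMR}, in the case of bounded variables: under \eqref{eq:mix}, the processes $S_n(u)=S(nu)/\sqrt n$ converge in distribution to $\varsigma B$ in $C([0,1])$. By stationarity and rescaling, the same holds in $C([-c,c])$. We also use the reflection principle and the fact that Wiener measure has full support among paths vanishing at $0$; see \cite{MP}.

\begin{proof}
\emph{Reduction to $\Phi$.} Let $n\ge1$ and $K=\lfloor\theta n\rfloor$. Each integer $m\in(an,a(n+K+1)]$ can be written uniquely as $m=at_m+j_m+1$ with $n\le t_m\le n+K$ and $0\le j_m<a$. By Lemma~\ref{lem:min}, $T_n\le\theta n$ if and only if some such $m$ satisfies
\begin{equation}\label{eq:record}
S(m)<\min_{[j_m-bt_m,\,m-1]}S.
\end{equation}
Put $D_n=\max_m\big(\min_{[-bt_m,\,an]}S-S(m)\big)$. As $S$ is $1$-Lipschitz, \eqref{eq:record} implies $D_n>-a$. Conversely, if $D_n>0$, take the least $m$ whose term is positive. For $an<m'<m$ we have
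\[
S(m')\ge\min_{[-bt_{m'},\,an]}S\ge\min_{[-bt_m,\,an]}S>S(m),
\]
so \eqref{eq:record} holds. Rounding the time to an integer gives $|D_n-\sqrt n\,\Phi(S_n)|\le a+b$. Therefore
\[
\mu\Big(\Phi(S_n)>\tfrac{a+b}{\sqrt n}\Big)\le\mu(T_n\le\theta n)\le\mu\Big(\Phi(S_n)>-\tfrac{2a+b}{\sqrt n}\Big).
\]
Since $\Phi$ is continuous, $\Phi(S_n)$ converges in distribution to $\varsigma\Phi(B)$. The first claim follows once we know that $\mathbb P(\Phi(B)=0)=0$.

\emph{No atom at $0$.} Write $B(u)=B^\circ(u)+Zu$ on $[-c,c]$, where $Z=(B(c)-B(-c))/2c$ is Gaussian and independent of $B^\circ$. Fix $B^\circ$. For $t>1$, the term of index $t$ in $\Phi(B)$ is
\[
\min_{u\in[-bt,\,a]}\big(B^\circ(u)-B^\circ(at)-Z(at-u)\big),
\]
which is strictly decreasing in $Z$. So if the maximum is $0$ and is attained at some $t>1$, it is positive for every smaller $Z$. This can happen for at most one value of $Z$, hence with probability $0$. The term of index $1$ vanishes only if $B(a)=\min_{[-b,a]}B$, which also has probability $0$.

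\emph{The arctangent.} The event
\[
H=\Big\{\min_{[a,\,a(1+\theta)]}B<\min_{[-b(1+\theta),\,a]}B\Big\}
\]
is contained in $\{\Phi(B)>0\}$, and equals it if $b=0$. Measured from $B(a)$, the two minima are distributed as $-\sqrt{a\theta}\,|N|$ and $-\sqrt{a+b+b\theta}\,|N'|$, with $N,N'$ independent standard Gaussians. By rotation invariance of $(N,N')$, $\mathbb P(H)$ is the stated arctangent.

If $b>0$, choose a continuous $f$ that vanishes on $[-b(1+\theta/2),a]$ and satisfies
\[
f(a(1+\theta/2))=-1=\min_{[a,\,a(1+\theta)]}f,\qquad f(-b(1+\theta))=-2.
\]
With positive probability $B$ stays within $1/3$ of $f$. In that case $\Phi(B)>0$, as $t=1+\theta/2$ shows, while $H$ fails. The inequality is therefore strict.
\end{proof}

\end{document}
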